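\documentclass{article}
\usepackage{amsmath}

\title{Critical temperature and $s$-wave admixture in the orthorhombic
$t$-$J$ model: analytic solution of the constrained gap equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak-coupling gap equation of the anisotropic $t$-$t'$-$J$ model is
studied analytically together with the constraint of no double occupancy.
For any smooth kernel with $d$-wave attraction, including the
spin-fluctuation one, we find $T_c$ and the $s$-wave admixture near the van
Hove filling, with errors controlled uniformly in doping and in the hopping
asymmetry $\alpha$. At any fixed $\alpha\neq0$ the constraint removes the van
Hove law for $T_c$. The loss of optimal $T_c$ is tied to the admixture by a
parameter-free relation. At fixed doping the effect can have the opposite
sign. For exchange pairing with $t'=0$ and equal asymmetries of $t$ and $J$,
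we prove that the coupling constant grows with $\alpha$ at every density until
the Fermi surface opens, and falls afterwards. For exchange pairing we also
obtain the $s$-wave weight explicitly and exclude an $s+id$ state for
$J\le2t$.
\end{abstract}

Pairing in cuprates is predominantly $d$-wave~\cite{tsuei}, but tunnelling and
photoemission in orthorhombic YBCO reveal a sizeable $s$-wave
part~\cite{ybco}. In the $t$-$J$ model this part is restricted because two
electrons never share a site, so that the pair amplitude $F_k$
obeys~\cite{plak89}
\begin{equation}
\langle F_k\rangle=0 .
\label{1}
\end{equation}
Here $\langle\dots\rangle$ is the average over the Brillouin zone. On a square
lattice a $d$-wave gap satisfies Eq.~(\ref{1}) by symmetry.

On a rectangular lattice the $d$ and $s$ waves mix, and Eq.~(\ref{1}) becomes a
condition on their ratio. Plakida and Oudovenko~\cite{po} imposed it on the
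trial gap
\begin{equation}
\Delta_k\propto\eta+\epsilon\gamma,\qquad
\eta=\tfrac12(c_x-c_y),\quad \gamma=\tfrac12(c_x+c_y),\quad c_i=\cos k_i .
\label{2}
\end{equation}
For a 10\% asymmetry they found numerically a reduced $T_c$ and a large
negative $\epsilon$. Other calculations found that anisotropy can raise
$T_c$~\cite{li,basu,kitatani}. The closest is that of Basu, Callan-Jones and
Gooding~\cite{basu}, who treated exchange pairing numerically at strong
anisotropy and left the choice between $s+d$ and $s+id$ open. More recent
numerical work gives a strongly doping-dependent $s$
component~\cite{makarov} and, without the constraint, a peak of $T_c$ when
strain moves a saddle point to the Fermi surface (FS)~\cite{yu}.

Below we solve the problem without a trial function and show that suppression
and enhancement both follow from the same equation. We build on the van Hove
law for $T_c$~\cite{hirsch}, the reduction to two saddle points~\cite{patch},
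and the separation of the singular part of the BCS operator~\cite{frank}. That
an on-site repulsion blocks singlet pairing at a lone saddle point was noted in
Ref.~\cite{ojajarvi}. To our knowledge the results
(\ref{bound})--(\ref{ratio}), (\ref{univ}), (\ref{half}), (\ref{lmax}),
(\ref{ineq}), (\ref{eps}) and (\ref{bond}) are new.

We take the quasiparticle energy
$\xi_k=-2t_xc_x-2t_yc_y-4t'c_xc_y-\mu$, with $t_{x/y}=1\pm\alpha$ in units of
the renormalized hopping and $0\le\alpha<1$. The exchange is
$J(q)=2J_x\cos q_x+2J_y\cos q_y$, with $J_{x/y}=J(1\pm\beta)>0$. The density
$n$ is twice the fraction of the zone where $\xi_k<0$. The singlet gap obeys
\begin{equation}
\Delta_k=\Delta_0+g\langle V(k,q)\,w_q\Delta_q\rangle_q ,\qquad
\langle w\Delta\rangle=0,\qquad
w=\frac{\tanh(\Omega/2T)}{2\Omega},
\label{gap}
\end{equation}
where $\Omega=(\xi^2+|\Delta|^2)^{1/2}$ and $g=Z^2$ is the squared
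quasiparticle weight. The kernel of Refs.~\cite{po,plak99} is
\begin{equation}
V(k,q)=J(k-q)-2t(q)-[t(q)-J(k-q)/2]^2\chi(k-q),
\label{kernel}
\end{equation}
where $t(q)$ is the bare hopping and $\chi$ is a smooth spin susceptibility
peaked at $(\pi,\pi)$. The sign of the first-order terms is chosen so that
exchange is attractive.

The constant $\Delta_0$ is the Lagrange multiplier of the constraint. Without
it there is one more equation than there are unknowns. It is the $U\to\infty$
limit of a Hubbard term~\cite{basu,kagan}, and it absorbs the kinematic term
$-2t(q)$. A solution that meets the constraint without a multiplier is the
case $\Delta_0=0$. We define $T_c$ as the highest temperature at which the
linearized equation ($\Omega=|\xi|$) has a nonzero solution. We treat $g$ and
$\mu$ as independent parameters. Since $Z$ depends only on $n$~\cite{po}, this
does not affect comparisons at equal density. Maxima over doping are taken at
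fixed $g$ and $V$.

First let $V(k,q)=V(-k,-q)$ be any real periodic kernel with bounded
derivatives up to second order, which differs by $O(\alpha)$ from its value at
$\alpha=0$. It need not be symmetric, so Eq.~(\ref{kernel}) with
$\beta=O(\alpha)$ is included. Let $\alpha\le\alpha_0<1-2|t'|$. Then the only
critical points of $\xi_k$ are two nondegenerate extrema and the saddles
$X=(\pi,0)$ and $Y=(0,\pi)$, with $\xi_X-\xi_Y=8\alpha$. Put
$\ell(y)=\ln(3+1/|y|)$ and $L=\ell(T)$, and for $i=X,Y$ define
\begin{equation}
\ell_i=\min\{L,\ell(\xi_i)\},\qquad P_i=2L\ell_i-\ell_i^2,\qquad
H(L)=\frac{2P_XP_Y}{P_X+P_Y}.
\end{equation}
Define also
\[
V_d=\tfrac14[V(X,X)+V(Y,Y)-V(X,Y)-V(Y,X)]_{\alpha=0},\qquad
\nu=\frac1{4\pi^2\sqrt{1-4t'^2}} .
\]
For the kernel (\ref{kernel}) at $t'=0$ one has
$V_d=4J+2J^2[\chi(\pi,\pi)-\chi(0)]>0$. The positive constants $c,C$ and those
implied by $O(\dots)$ are independent of $g,T,\mu,\alpha$.

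The first result has two parts. At any coupling and doping, a nonzero solution
of Eq.~(\ref{gap}), linearized or not, requires
\begin{equation}
L\ge\frac{c}{g\,\ell(\alpha)} .
\label{bound}
\end{equation}
Next, let $V_d>0$ and $L_0=(g\nu V_d)^{-1/2}$, and suppose that
$\ell_*=\min\{L_0,\ell(\xi_X),\ell(\xi_Y)\}$ exceeds a sufficiently large
constant. Then $L_c=\ell(T_c)$ is given by
\begin{equation}
L_c=L_*[1+O(1/\ell_*)],\qquad H(L_*)=L_0^2 .
\label{law}
\end{equation}
The gap at $T_c$ is unique up to a factor, and its $s/d$ ratio at the saddle
points is
\begin{equation}
r\equiv\frac{\Delta_X+\Delta_Y}{\Delta_X-\Delta_Y}
=\frac{P_Y-P_X}{P_Y+P_X}\bigg|_{L=L_*}+O(1/\ell_*).
\label{ratio}
\end{equation}

To prove this we first estimate three integrals of the linearized weight $w$.
Let $d_k$ be the distance from $k$ to the nearer saddle. Since
$|\nabla\xi|\ge c\,d_k$ near the saddles, the density of states weighted with
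$d_k$ is bounded. The weight $(1-\eta)/2$ equals 1 at $X$ and 0 at $Y$. By the
Morse lemma its density of states is
$\nu_X\ln_+(1/|\xi-\xi_X|)+O(1)$, where
$\nu_X^{-1}=4\pi^2[(t_x+2t')(t_y-2t')]^{1/2}$. The same holds for $(1+\eta)/2$
at $Y$, and $\nu_{X,Y}=\nu+O(\alpha)$. The integral of $w$ over the band is
$O(L)$. Therefore
\begin{equation}
\begin{gathered}
\langle wd\rangle=O(L),\qquad
A\equiv\tfrac12\langle w(1-\eta)\rangle=\tfrac12\nu_XP_X+O(L),\\
B\equiv\tfrac12\langle w(1+\eta)\rangle=\tfrac12\nu_YP_Y+O(L).
\end{gathered}
\label{AB}
\end{equation}
Here the logarithmic integral is evaluated as follows. Replacing $w$ by
$1/(2\max\{|\xi|,T\})$ costs $O(L)$, since the difference is at most
$(C/T)e^{-|\xi|/T}$. Replacing $|\xi-\xi_X|$ by $\max\{|\xi|,|\xi_X|\}$ costs
$O(1)$, since the logarithm of their ratio is absolutely integrable with the
scale-invariant measure $d\xi/|\xi|$. With $y=\ln(1/|\xi|)$, what remains is
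$\int_0^L\min\{y,\ell_X\}\,dy+O(L)=P_X/2+O(L)$.

Now introduce the form
\[
Q(f,f_1)=\langle wff_1\rangle-\langle wf\rangle\langle wf_1\rangle/\langle w\rangle ,
\]
which is unchanged when constants are added to its arguments. On functions
taken modulo constants, Eq.~(\ref{gap}) reads $\Delta=g{\cal K}\Delta$ with
$({\cal K}f)(k)=Q(V(k,\cdot),f)$. The constraint then fixes the constant in
$\Delta$. Put $\ell_m=\min\{\ell_X,\ell_Y\}$. Then $L\ell_m\le H\le4L\ell_m$.
Also $\ell_m\le\ell(4\alpha)$, because one saddle is at least $4\alpha$ away
from the Fermi level. Hence $\alpha H=O(L)$, and Eq.~(\ref{AB}) gives
\begin{equation}
D\equiv Q(\eta,\eta)=\frac{4AB}{A+B}-\langle w(1-\eta^2)\rangle=\nu H+O(L).
\label{D}
\end{equation}
Without the constraint the leading term would be $A+B$. The constraint thus
replaces the arithmetic mean of the two saddle-point weights by their harmonic
mean.

Let $\|f\|$ be the Lipschitz constant of $f$ and $f_d=[f(Y)-f(X)]/2$. Write
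$f={\rm const}+f_d\eta+\tilde f$, where $\tilde f$ vanishes at both saddles,
so that $|\tilde f|\le C\|f\|d_k$. Since $f_1$ differs from its $w$-weighted
mean by at most $C\|f_1\|$, we have $|Q(\tilde f,f_1)|\le CL\|f\|\,\|f_1\|$.
Decomposing both arguments gives
$Q(f,f_1)=Df_d\,(f_1)_d+O(L\|f\|\,\|f_1\|)$. We apply this to
$f_1=V(k,\cdot)-V(k',\cdot)$, whose norm is at most $C|k-k'|$, and obtain
\begin{equation}
{\cal K}f=Df_d\,\varphi+{\cal R}f,\qquad
\varphi(k)=\tfrac12[V(k,Y)-V(k,X)],\qquad \|{\cal R}\|\le CL .
\label{split}
\end{equation}
A solution needs $1\le g\|{\cal K}\|\le CgL\ell_m$, which proves
Eq.~(\ref{bound}). The bound holds also for the nonlinear equation. A finite
gap only decreases $w$, and with it both $\langle wd\rangle$ and
$D=\min_m\langle w(\eta-m)^2\rangle$.

When $gL$ is small, $1-g{\cal R}$ is invertible and the equation becomes
$\Delta=gD\Delta_d(1-g{\cal R})^{-1}\varphi$. It has a nonzero solution, unique
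up to a factor, exactly when $\Xi=1$, where
\begin{equation}
\Xi\equiv gD\,[(1-g{\cal R})^{-1}\varphi]_d
=\frac{H(L)}{L_0^2}\,[1+O(gL)]+O(gL).
\label{Xi}
\end{equation}
We have used Eq.~(\ref{D}) and $\varphi_d=V_d+O(\alpha)$. The function $H/L$
is nondecreasing, and $H/L^2\le1$ is nonincreasing, because each $P_i$ has
these properties. Hence $L_*$ is unique, $L_*\ge L_0$, and
$gL_*=L_*/[\nu V_dH(L_*)]\le C/\ell_*$. For all $L\le2L_*$ we then have
$\Xi=H(L)/H(L_*)+O(1/\ell_*)$. It follows that $\Xi<1$ for
$L\le L_*(1-C/\ell_*)$ and $\Xi>1$ at $L=L_*(1+C/\ell_*)$. As $\Xi$ is
continuous, Eq.~(\ref{law}) follows. At $T_c$ we have
$\|\Delta\|\le C|\Delta_d|$, so the constraint reads
$A\Delta_X+B\Delta_Y=O(L|\Delta_d|)$. Division by $(A+B)\Delta_d$, where
$A+B\ge cL\ell_*$, gives Eq.~(\ref{ratio}). This completes the proof.

Consider the consequences for optimal doping. At $\alpha=0$ and $\xi_X=0$,
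Eq.~(\ref{law}) gives the van Hove law
$\ln(1/T_c)\simeq L_0\propto g^{-1/2}$. Without the constraint such a law
survives a distortion, since one saddle on the FS is enough. With the
constraint, Eq.~(\ref{bound}) forbids it at every doping. Thus
$T_c^{\max}(\alpha)/T_c^{\max}(0)\to0$ as $g\to0$ for every fixed $\alpha>0$.

The crossover is also determined. Since $\ell_m\le\ell(4\alpha)$, the value of
$H$ at any $\mu$ exceeds its value at the Lifshitz point $\xi_Y=0$ by at most
$O(L)$. By Eq.~(\ref{Xi}) this point is optimal, to the accuracy of
Eq.~(\ref{law}). There $P_Y=L^2$ and $P_X=L^2(1-\vartheta^2)$ with
$\vartheta=1-\ell_X/L$. Hence, to leading order,
$r=\vartheta^2/(2-\vartheta^2)$ and $H=L^2(1-r)$. For $g,\alpha\to0$ at fixed
$\ln(1/\alpha)/L_0\le1$ we obtain
\begin{equation}
\frac{\ln T_c^{\max}(\alpha)}{\ln T_c^{\max}(0)}=\frac1{\sqrt{1-r}},\qquad
\frac{\ln\alpha}{\ln T_c^{\max}(0)}=\frac{1-\sqrt{2r/(1+r)}}{\sqrt{1-r}} .
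\label{univ}
\end{equation}
For $\ln(1/\alpha)/L_0>1$ the first relation holds with $r=0$. Neither $t'$ nor
the kernel appears in Eq.~(\ref{univ}). The admixture $r$ is not proportional
to $\alpha$. It approaches unity when $\ln(1/\alpha)\ll L_0$, and the gap then
vanishes at the saddle lying on the FS. The trial function (\ref{2}) has $r=0$
for every finite $\epsilon$, since $\gamma$ vanishes at $X$ and $Y$.

A comparison at equal density gives the opposite sign. Along the line
$\xi_Y=0$ we have $\partial\xi_k/\partial\alpha=4(1-\eta)$, so that
$dn/d\alpha=-8\langle(1-\eta)\delta(\xi)\rangle=-16\nu\ln(1/\alpha)+O(1)$.
In the tetragonal phase, lowering $\mu$ by $y$ from the saddle energy reduces
$n$ by $4\nu y\ln(1/y)+O(y)$. The tetragonal crystal of the same density
therefore has $\xi_X=\xi_Y\simeq4\alpha$. For $L\gg\ln(1/\alpha)\gg1$ it has
$H\simeq2L\ln(1/\alpha)$, while the distorted one has $H\simeq4L\ln(1/\alpha)$.
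At the Lifshitz density $n_L(\alpha)$, Eq.~(\ref{law}) thus gives
\begin{equation}
\lim_{\alpha\to0}\,\lim_{g\to0}\,
\frac{\ln T_c(\alpha,n_L)}{\ln T_c(0,n_L)}=\frac12 ,
\label{half}
\end{equation}
where the inner limit may be read as either the upper or the lower limit. At
this doping the distortion raises $T_c$, also for the full
kernel~(\ref{kernel}).

Far from the saddle points $T_c$ depends on the details of the kernel. From
here on we take $t'=0$ and $\chi=0$, keeping the exchange and kinematic terms,
and allow all $0<n<1$ and $\alpha<1$. The gap is then
\begin{equation}
\Delta_k={\rm const}+\Delta_xc_x+\Delta_yc_y,\qquad
\Delta_i=2gJ_i\langle c_iw\Delta\rangle .
\label{sep}
\end{equation}
Put $a=2t_x$, $b=2t_y$, $u=ac_x$, $v=bc_y$ and $\omega=-\mu\in(0,4)$, and
define
\[
[f]=\langle f\,\delta(\omega-u-v)\rangle
=\int\frac{f\,du}{\pi^2\sqrt{(a^2-u^2)(b^2-(\omega-u)^2)}},
\]
\[
N=[1],\qquad \bar f=[f]/N,\qquad \Lambda=[(u-\bar u)^2].
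\]
The FS is closed for $\omega>4\alpha$ and open for $\omega<4\alpha$. At
$\omega=4\alpha$ the occupied region is $a\sin^2(k_x/2)<b\cos^2(k_y/2)$, which
shrinks as $\alpha$ grows. At given $n$ the FS therefore opens at a unique
asymmetry $\alpha_L(n)$.

At $T_c$ the largest eigenvalue of the matrix $2gJ_iQ(c_i,c_j)$ equals one. As
$T\to0$, $w/L$ tends to $\delta(\xi)$, and $Q/L$ tends to $N$ times the
covariance on the FS. At $\omega=4\alpha$ one first subtracts from $c_i$ its
value at $Y$. The second term of $Q$ is then $O(1)$ by Eq.~(\ref{AB}), and the
same limit holds with the continuous value $\Lambda=[(a-u)^2]$. Since
$v-\bar v=\bar u-u$ on the FS, the limiting matrix has rank one. Its trace
gives
\begin{equation}
\lim_{g\to0}g\ln\frac1{T_c}=\frac1\lambda,\qquad
\lambda=2\Big(\frac{J_x}{a^2}+\frac{J_y}{b^2}\Big)\Lambda
=J\,\frac{1+\alpha^2-2\alpha\beta}{(1-\alpha^2)^2}\,\Lambda ,
\label{lam}
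\end{equation}
and the limiting gap on the FS is proportional to $u-\bar u$.

The second result describes $\lambda$. At fixed $\alpha>0$ it has a single
maximum in doping, located exactly at the Lifshitz point:
\begin{equation}
\lambda_{\max}=\frac{4J}{\pi^2}\,
\frac{1+\alpha^2-2\alpha\beta}{(1-\alpha^2)^2}
\Big(\operatorname{arccosh}\frac1\alpha-\sqrt{1-\alpha^2}\Big).
\label{lmax}
\end{equation}
For $\beta=\alpha$ this equals
$(4J/\pi^2)\sum_{m\ge1}(1-\alpha^2)^{m-1/2}/(2m+1)$, which decreases strictly
with $\alpha$. At every fixed density, on the other hand,
\begin{equation}
\frac{\lambda(\alpha,\beta)}{\lambda(0,0)}>
\frac{1+\alpha^2-2\alpha\beta}{(1-\alpha^2)^{3/2}},\qquad
0<\alpha\le\alpha_L(n),
\label{ineq}
\end{equation}
with equality in the limit $n\to0$. The right-hand side exceeds one for all
$\beta\le\alpha$, and at small $\alpha$ for any fixed ratio $\beta/\alpha<5/4$.
For $\beta=\alpha$ and fixed $n$, $\lambda$ increases strictly for
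$\alpha<\alpha_L$ and decreases strictly for $\alpha>\alpha_L$.

For the proof let $\partial[f]$ be the derivative of $[f]$ with respect to
$\omega$ with the function $f(u)$ held fixed. A prime denotes the total
$\omega$ derivative. Integration by parts in $k_x$ and in $k_y$ gives
\begin{equation}
\begin{gathered}
\partial[(a^2-u^2)f]=[(a^2-u^2)\,df/du-uf],\\
\partial[(b^2-(\omega-u)^2)f]=[(\omega-u)f].
\end{gathered}
\label{ibp}
\end{equation}
In the second identity the total derivative is $-[vf]$, of which $-2[vf]$ comes
from the explicit $\omega$. Introduce
\[
\kappa=\frac{16\alpha}{\omega},\quad p=\frac{\omega+\kappa}2,\quad
h=a^2-p^2,\quad \zeta=p-u,\quad x=\bar\zeta,\quad
\Theta=-\omega h\frac{N'}N .
\]
On the FS $a^2-u^2=h+2p\zeta-\zeta^2$ and $b^2-v^2=a^2-u^2-2\omega\zeta$.
Moreover $4\omega^2h=(16-\omega^2)(\omega^2-16\alpha^2)$, so $h$ is positive
for a closed FS and negative for an open one. The four identities (\ref{ibp})
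with $f=1$ and $f=\zeta$ yield
\begin{equation}
\begin{gathered}
\partial[\zeta]=-N/2,\qquad \partial[\zeta^2]=hN'-Nx,\qquad
\Lambda=N(h+\kappa x-x^2-2\Theta),\\
\partial[\zeta^3]=hN/2+2phN'+pNx-2(\Lambda+Nx^2).
\end{gathered}
\label{mom}
\end{equation}
Since $\Lambda=\min_m[(u-m)^2]$, the mean may be held fixed when $\Lambda$ is
differentiated. Hence
\begin{equation}
\Lambda'=\partial[(\zeta-x)^2]=N'(h+x^2).
\label{dL}
\end{equation}

For a closed FS, $N=K/(\pi^2\sqrt{ab})$, where $K$ is the complete elliptic
integral with squared modulus $(16-\omega^2)/4ab$. Thus $N'<0$ and
$\Lambda'<0$. For an open FS,
$N=\pi^{-1}\langle(a^2-(\omega-v)^2)^{-1/2}\rangle$ is even and strictly convex
in $\omega$, so $N'>0$. In this case $\zeta>0$, and the FS measure is
$d\zeta/\zeta$ times a function of $\zeta+|h|/\zeta$. It is invariant under
$\zeta\to|h|/\zeta$, so Jensen's inequality gives
$x=|h|\,\overline{\zeta^{-1}}>|h|/x$. Thus $h+x^2>0$ and $\Lambda'>0$. The
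maximum is therefore at $\omega=4\alpha$, where, with $y=a-u$,
\[
\Lambda=\frac1{\pi^2}\int_0^{2b}\frac{y\,dy}{\sqrt{(2a-y)(2b-y)}}
=\frac4{\pi^2}\Big(\operatorname{arccosh}\frac1\alpha-\sqrt{1-\alpha^2}\Big).
\]
This proves Eq.~(\ref{lmax}).

At fixed $n$ the ratio $\Lambda/\sqrt{ab}$ depends only on $a/b$. We may
therefore vary $a\propto e^\tau$ and $b\propto e^{-\tau}$, with
$\alpha=\tanh\tau$, and study $\Phi=d\Lambda/d\tau$. Constant density requires
$d\omega/d\tau=\bar u-\bar v$. Put $U=u-\bar u$. Differentiating $U^2$
contributes $2[uU]=2\Lambda$ to $\Phi$. Differentiating the delta function
contributes the $\omega_1$ derivative, at $\omega_1=\omega$, of
$\langle U^2(\omega_1-\omega-2U)\,\delta(\omega_1-u-v)\rangle$. With
Eq.~(\ref{mom}) we find
\begin{equation}
\Phi=3\Lambda-2\,\partial[U^3]=\omega Nx-2N'(x^3+3hx-\kappa h).
\label{Phi}
\end{equation}

On an open FS $|u|<a$, so Eq.~(\ref{ibp}) applies to $f=U^3/(a^2-u^2)$. It
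gives $\partial[U^3]=3\Lambda+[U^3u/(a^2-u^2)]$. The product $Uu$ is negative
only for $u$ between 0 and $\bar u$, where $|U|<a-|u|$ and $|u|<(a+|u|)/2$.
Hence $Uu/(a^2-u^2)>-1/2$ everywhere, and
\begin{equation}
\Phi<-2\Lambda\qquad\mbox{for an open FS.}
\label{open}
\end{equation}

For a closed FS and $\alpha>0$ we show that $\Phi>0$. Equation (\ref{Phi}) can
be written as
\[
\Phi=\frac{N\Theta}{\omega}\,\psi,\qquad
\psi=W+\frac{2x^3}h+6x-2\kappa,\qquad W=\frac{\omega^2x}{\Theta}.
\]
From $\partial[\zeta]=-N/2$ and $p'=(\omega-\kappa)/2\omega$ we get the first of
the equations
\begin{equation}
(Nx)'=-\frac{\kappa N}{2\omega},\qquad (N\Theta)'=-\frac{\omega N}4 .
\label{ode}
\end{equation}
The second follows by differentiating $\Lambda$ in Eq.~(\ref{mom}), with
$h'=(\kappa^2-\omega^2)/2\omega$, and comparing with Eq.~(\ref{dL}). At the
band edge $\omega=4$ one has $p=\bar u=a$, so $x$, $h$ and $\Theta$ vanish
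there. Equations (\ref{ode}) then show that $x$ and $\Theta$ are positive for
$\omega<4$. Near the edge $x\simeq\kappa(4-\omega)/8$ and
$\Theta\simeq4-\omega$, while $h$ vanishes linearly. Consequently $\psi\to0$
as $\omega\to4$.

Introduce the positive quantities
\[
\rho=\frac{x^2}h,\qquad \theta=\frac\Theta h,\qquad j=\frac{\kappa x}h,\qquad
s=\frac\Lambda{Nh}=1+j-\rho-2\theta .
\]
Equations (\ref{ode}) read $\omega x'=\theta x-\kappa/2$ and
$\omega\Theta'=\theta\Theta-\omega^2/4$. Since $\omega\kappa$ is constant,
\[
(\omega\psi)'=\frac{\omega^2}{4\Theta}(W+12x-2\kappa)+\rho\theta W
+x(6+2\rho-j^2)+3(1+\rho)(2\theta x-\kappa).
\]
The first term equals $\omega^2\psi/4\Theta+(3-\rho)W/2$. Substituting
$W=\psi+2\kappa-2x(3+\rho)$ and $\kappa\rho=xj$, we arrive at
\begin{equation}
(\omega\psi)'=\Big(\frac{\omega^2}{4\Theta}+\frac{3-\rho}2+\rho\theta\Big)\psi
-x\,\{2\theta\rho(1+\rho)+s(3+\rho+j)\}.
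\label{key}
\end{equation}
The expression in braces is positive, so $\omega\psi$ has a negative slope at
each of its zeros. If $\psi\le0$ at some $\omega$, then $\psi<0$ at all larger
$\omega<4$. Near the band edge $\rho\to0$, and the coefficient of $\psi$ in
Eq.~(\ref{key}) is positive. There $\omega\psi$ would be negative and
decreasing, which contradicts $\psi\to0$. Hence $\psi>0$ and $\Phi>0$.

Thus $\Lambda/\sqrt{ab}$ increases strictly up to $\alpha_L$. With
$\sqrt{ab}=2\sqrt{1-\alpha^2}$, Eq.~(\ref{lam}) gives Eq.~(\ref{ineq}). For
$n\to0$ the band is parabolic and $\Lambda/\sqrt{ab}\simeq\pi n^2/16$ for every
$\alpha$, so the bound is sharp. For $\beta=\alpha$ we have
$d\ln\lambda/d\tau=\alpha+\Phi/\Lambda$. This is positive for a closed FS and,
by Eq.~(\ref{open}), negative for an open one. The second result is proved.

The same formulas give the weight $\epsilon$ in Eq.~(\ref{2}). On a closed FS
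the functions $1,\gamma,\eta$ are linearly dependent, and the limiting gap
$u-\bar u$ takes the form (\ref{2}) with $\epsilon=-\bar\eta/\bar\gamma$. Put
$G=1-2x/\kappa$, so that $\bar u=(\omega+\kappa G)/2$ and
$\bar v=(\omega-\kappa G)/2$. Integrating Eq.~(\ref{ode}), we find
\begin{equation}
\epsilon=-\alpha\,\frac{G-z^2}{z^2-\alpha^2G},\qquad z=\frac\omega4,\qquad
G=1-\frac{\omega}{N(\omega)}\int_\omega^4\frac{N(y)}{y^2}\,dy .
\label{eps}
\end{equation}
At $\alpha=0$, $G=E/K$ is the ratio of complete elliptic integrals of modulus
$\sqrt{1-z^2}$, because the $z$ derivative of $(K-E)/z$ is $-K/z^2$. At
$z=0.2$, which corresponds to $1-n\simeq0.32$, the linear term is
$\epsilon\simeq-7.7\alpha$. This agrees in sign and order of magnitude with
Ref.~\cite{po}. At the Lifshitz point $z\to\alpha$ and $G\to1$, so $\epsilon$
diverges and the gap on the FS is proportional to $\gamma$.

The last result concerns the nonlinear equation (\ref{sep}) at any $T\ge0$ and
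does not require small $g$. If $gJ_i\le2t_i$ for at least one direction, every
solution is real up to a constant phase. If this holds for both directions,
every nonzero solution has
\begin{equation}
\frac{\Delta_y}{\Delta_x}=-\frac{t_x/(gJ_x)+\sigma_x}{t_y/(gJ_y)+\sigma_y}<0,
\qquad |\sigma_i|<\tfrac12 .
\label{bond}
\end{equation}
The proof uses a sum rule analogous to Zhang's for the Hubbard
model~\cite{zhang}. Let $f={\rm const}+f_xc_x+f_yc_y$ be the real or the
imaginary part of $\Delta$. It satisfies Eq.~(\ref{sep}) and the constraint
with the same $w$. If $f\ne0$, the constraint forces it to change sign, so
$f=\sum_if_i(c_i-m_i)$ with some $|m_i|<1$. Evaluating $\langle\xi wf\rangle$
from this form and from Eq.~(\ref{sep}), we obtain
\[
\sum_i\Big(\frac{t_i}{gJ_i}+\sigma_i\Big)f_i=0,\qquad
\sigma_i=\langle\xi w\,(c_i-m_i)\rangle .
\]
Here $|\sigma_i|<1/2$, since $|\xi w|\le1/2$ and $\langle|c_i-m_i|\rangle<1$.
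Suppose that $gJ_x\le2t_x$, and choose the phase so that $\Delta_y$ is real.
For $f={\rm Im}\,\Delta$ the sum rule then gives $f_x=0$. So $f$ is constant,
and it vanishes by the constraint. Taking $f=\Delta$ gives Eq.~(\ref{bond}).

This excludes $s+id$ solutions of the constrained equation for the parameters
of Ref.~\cite{basu} ($g=1$, $J_x=t_x/3$) at every anisotropy and density. The
constant 2 in the condition for Eq.~(\ref{bond}) cannot be increased, since
extended $s$-wave pairing appears in the dilute tetragonal model for
$J>2t$~\cite{kagan}. For $g\to0$, Eq.~(\ref{bond}) gives
$(\Delta_x+\Delta_y)/(\Delta_x-\Delta_y)\to(\beta-\alpha)/(1-\alpha\beta)$ at
all dopings. For $\beta\simeq\alpha$ the large $\epsilon$ on the FS therefore
comes from the constant term of the gap.

In summary, an orthorhombic distortion lowers the optimal weak-coupling $T_c$,
Eqs.~(\ref{univ}) and (\ref{lmax}), but can raise $T_c$ at fixed doping,
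Eqs.~(\ref{half}) and (\ref{ineq}). These are statements about
Eq.~(\ref{gap}) with a static smooth kernel, not about the exact $t$-$J$
Hamiltonian. Apart from Eqs.~(\ref{bound}) and (\ref{bond}) they are asymptotic
in $g$, and the corrections vanish only logarithmically in $T_c$. They need not
reproduce the finite-coupling curve of Ref.~\cite{po}; for van Hove effects at
stronger coupling see Ref.~\cite{romare}. For experiment they suggest that the
antinodal gap is smaller at the saddle point closer to the Fermi level. They
also suggest that in a sample overdoped past the van Hove filling, a strain of
$B_{1g}$ symmetry should raise $T_c$ until the FS opens, while the nodes move
towards that saddle point.

\begin{thebibliography}{99}
\bibitem{tsuei} C.C. Tsuei and J.R. Kirtley, Rev. Mod. Phys. 72 (2000) 969.
\bibitem{ybco} K.A. Kouznetsov et al., Phys. Rev. Lett. 79 (1997) 3050;
D.H. Lu et al., Phys. Rev. Lett. 86 (2001) 4370.
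\bibitem{plak89} N.M. Plakida, V.Yu. Yushankhai and I.V. Stasyuk,
Physica C 160 (1989) 80.
\bibitem{po} N.M. Plakida and V.S. Oudovenko, arXiv:cond-mat/0001401.
\bibitem{li} Q.P. Li, B.E.C. Koltenbah and R. Joynt, Phys. Rev. B 48 (1993) 437.
\bibitem{basu} S. Basu, A. Callan-Jones and R.J. Gooding,
arXiv:cond-mat/0202478.
\bibitem{kitatani} M. Kitatani, N. Tsuji and H. Aoki, arXiv:1609.05759.
\bibitem{makarov} I.A. Makarov and S.G. Ovchinnikov, arXiv:2110.08550.
\bibitem{yu} Y. Yu, S. Brown, S. Raghu and K. Yang, arXiv:2005.09029.
\bibitem{hirsch} J.E. Hirsch and D.J. Scalapino, Phys. Rev. Lett. 56 (1986) 2732.
\bibitem{patch} H.J. Schulz, Europhys. Lett. 4 (1987) 609; N. Furukawa,
T.M. Rice and M. Salmhofer, Phys. Rev. Lett. 81 (1998) 3195.
\bibitem{frank} R.L. Frank, C. Hainzl, S. Naboko and R. Seiringer,
J. Geom. Anal. 17 (2007) 559.
\bibitem{ojajarvi} R. Ojaj\"arvi, A.V. Chubukov, Y.-C. Lee, M. Garst and
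J. Schmalian, npj Quantum Mater. 9 (2024) 105.
\bibitem{plak99} N.M. Plakida and V.S. Oudovenko, Phys. Rev. B 59 (1999) 11949.
\bibitem{kagan} M.Yu. Kagan and T.M. Rice, J. Phys.: Condens. Matter 6 (1994)
3771.
\bibitem{zhang} S.C. Zhang, Phys. Rev. B 42 (1990) 1012.
\bibitem{romare} G. Romare, D. Shaffer, A. Levchenko, E. Huang and
I. Esterlis, arXiv:2604.13161.
\end{thebibliography}

\end{document}
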